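# Predicting the Simplex Method is PSPACE-Hard for the Classical Pivot Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *path problem* of a pivot rule asks whether the simplex method, run with that rule, ever visits a given basis. Adler, Papadimitriou and Rubinstein built an artificial rule whose path problem is PSPACE-complete, and conjectured that most known rules share this property. Fearnley and Savani confirmed this for Dantzig's rule.

We prove the conjecture for Bland's rule, steepest edge, greatest improvement, Zadeh's rule, Cunningham's rule and the least-recently-entered rule. We also show that it is PSPACE-hard to tell whether Random-Edge visits a basis with probability close to 1 or close to 0. A single reduction covers the first three rules, Dantzig's rule, and every way of mixing them. Finally, our programs give an exponential lower bound for Zadeh's rule with ties broken by smallest index.

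## 1 Introduction

When an iterative algorithm is slow, one can still hope to skip ahead and learn where it goes without taking every step. An exponential lower bound does not exclude this. The long path on the Klee–Minty cube [KM72] is a Gray code, and any point on it is easy to compute.

Adler, Papadimitriou and Rubinstein [APR14] made the question precise for the simplex method. The *path problem* of a pivot rule takes a linear program, a starting basis and a target basis, and asks whether the rule visits the target. They observed that this problem is polynomial for the shadow vertex rule, although that rule can take exponentially many steps. They also designed a rule for which it is PSPACE-complete, and conjectured that most known variants of the simplex method behave in the second way.

We prove their conjecture for the standard greedy rules, for three history-based rules, and for Random-Edge.

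The difficulty is that a linear program is fixed before the rule makes any choice. Li and Peebles [LP15] met the same difficulty when proving lower bounds for randomized Fibonacci heaps against a fixed request sequence. Their solution was to use subroutines with a *predictable effect*. Such a subroutine repeats a step whose failure is harmless and whose success is permanent, until the state is known whatever the coins did. They combined two of these subroutines, each rebuilding what the other consumes.

Our linear programs behave in a similar way. They work in phases. Within a phase the rule may have many choices, but they all lead to one absorbing configuration, and the phase lasts until it is reached. Later phases rebuild the parts that earlier phases used up. The rule is thereby made to execute a computation of our choice.

### 1.1 Related Work

Exponential lower bounds are classical for Dantzig's rule [KM72], greatest improvement [Jer73], Bland's rule [AC78] and steepest edge [GS79]. Amenta and Ziegler [AZ99] explain these examples as deformed products. Disser and Mosis [DM23] give one family that defeats every combination of the first three rules. See [Bla26, DM25] for bounds on larger classes of rules.

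For Zadeh's rule [Zad80], Friedmann [Fri11] proved a subexponential lower bound, and Disser, Friedmann and Hopp [DFH23] an exponential one. Both use tie-breaking tailored to the construction. Avis and Friedmann [AF17] treat Cunningham's rule [Cun79], and Friedmann, Hansen and Zwick [FHZ11] treat Random-Edge. These results bound the length of the path and do not address the complexity of predicting it.

The closest work concerns Dantzig's rule. Disser and Skutella [DS19] showed that it can implicitly solve any problem in NP. Fearnley and Savani [FS15] showed that predicting it is PSPACE-complete. To our knowledge, PSPACE-hardness was open for every other rule considered here.

We borrow several devices. Iterating a function with two alternating copies of a circuit, and damping reduced costs to order the pivots, come from [FS15]. Gadgets that close one step at a time but reopen in parallel are used in [FHZ11]. Hiding a large improvement behind a small one goes back to [Jer73].

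### 1.2 Terminology

Programs have the form $\max\{c^T\xi : A\xi=b,\ \xi\ge0\}$. A nonbasic variable is *improving* if its reduced cost is positive. The *slope* of its edge is the objective increase per unit of Euclidean length, measured in the space of all variables. The rules choose among the improving variables as follows.

| Rule | Entering variable |
|---|---|
| Bland | smallest index |
| Dantzig | largest reduced cost |
| Steepest edge | largest slope |
| Greatest improvement | largest objective increase |
| Zadeh | entered least often so far |
| Least recently entered [FT86] | oldest last entry, with never-entered variables first |
| Cunningham | first in cyclic index order after the previous entering variable |
| Random-Edge | uniformly random |

Zadeh's rule and the least-recently-entered rule break ties by smallest index. Cunningham's rule begins its scan at the first index. Every pivot in our reductions is nondegenerate, so the leaving variable is unique.

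An improving variable is *dominated* if another one is strictly better under all of the first four criteria. A rule is *greedy* if it never chooses a dominated variable. This includes the first four rules with arbitrary tie-breaking. It also includes any rule that switches among them, even using randomness, memory and unlimited computation.

### 1.3 Our Contributions

We give one reduction that works for all greedy rules (Theorem 1), and another for the three history-based rules (Theorem 2). Each of the seven deterministic rules can be simulated in polynomial space, so their path problems are PSPACE-complete. The second reduction extends to Random-Edge (Theorem 3).

The constructions also bound path lengths. A single $d$-dimensional cube forces $2^{\Omega(d)}$ pivots from every greedy rule, which adds steepest edge to the combinations handled in [DM23]. Zadeh's rule needs $2^{\Omega(d)}$ pivots without any tailored tie-breaking, and so does the least-recently-entered rule.

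### 1.4 Roadmap

Section 2 introduces the networks from which our programs are built. Section 3 handles greedy rules and is the simpler construction. Section 4 builds a machine for the history-based rules, and Section 5 adapts it to Random-Edge. Three routine proofs are in the appendix.

## 2 Background

A *network* is a finite set of *states*, each with two or three *actions*. An action $a$ has an affine *form*
$$a(V)=c_a+\sum_t p_{a,t}V(t),$$
and it *reads* state $t$ if $p_{a,t}\ne0$. This is the notation of Markov decision processes, except that the coefficients may be large or negative.

A *policy* $\sigma$ picks one action at each state. It is *acyclic* if the reading relation of the chosen actions is acyclic. Its *values* are then determined by $V(s)=\sigma(s)(V)$. The *gain* of an action $a$ at $s$ is $a(V)-V(s)$.

Given numbers $b_s$, the network defines the program
$$\max \sum_a c_a\xi_a\quad\text{subject to}\quad \sum_{a\text{ at }s}\xi_a-\sum_a p_{a,s}\xi_a=b_s\ \text{ for all }s,\qquad \xi\ge0. \tag{1}$$
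The *flux* of an acyclic policy is defined by
$$\xi_s=b_s+\sum_t p_{\sigma(t),s}\,\xi_t .$$
Thus the flux of a state is determined by $b_s$ and the fluxes of the states that read it.

**Lemma 1.** *An acyclic policy with positive flux is a nondegenerate feasible basis of (1), and its reduced costs are the gains. If two such policies differ at one state, then entering the new action pivots from the first to the second.*

The proof is in the appendix. From now on we identify actions with variables and policies with bases.

## 3 Hardness for Greedy Rules

**Theorem 1.** *Given a quantified Boolean formula $\Phi$, one can construct in polynomial time a linear program, a starting basis and a target basis such that every greedy rule visits the target if and only if $\Phi$ is true. The feasible region is a combinatorial cube.*

We pass through a simple discrete process. A *latch system* is a list of *latches*, each on or off. Every latch has a *condition*, which requires certain earlier latches to be on and certain others to be off. There is also a *priority order*, which may differ from the list order.

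A configuration is *stable* if every latch that is on has a true condition. A latch is *enabled* if it is off and its condition is true. A *step* from a stable configuration turns on the enabled latch $X$ of highest priority, and then turns off all *doomed* latches. A latch that is on is doomed if it requires $X$ to be off, or if it requires a doomed latch to be on. The result is stable. The process stops when no latch is enabled.

**Lemma 2.** *Given $\Phi$, one can construct in polynomial time a latch system, a stable starting configuration, and a target configuration in which a designated latch $r$ is on. If $\Phi$ is true, the process reaches the target. Otherwise $r$ is never on.*

**Lemma 3.** *Given a system of $N$ latches, one can construct in polynomial time a linear program on a combinatorial $2N$-cube, with a basis for each configuration. From the basis of a stable configuration, every greedy rule visits the bases of the successive configurations, and it stops when the process stops. If a latch is never on, the rule visits no basis of a configuration in which that latch is on.*

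*Proof (of Theorem 1 assuming Lemmas 2 and 3).* Apply Lemma 3 to the system from Lemma 2, and use the bases of the starting and target configurations. ∎

### 3.1 Proof of Lemma 2

Deciding quantified Boolean formulas with a matrix in conjunctive normal form is PSPACE-complete [SM73]. By adding dummy variables, we may assume that
$$\Phi=\forall x_n\exists x_{n-1}\cdots\exists x_2\forall x_1\,\psi$$
with $n$ odd. Define $v_0=\neg\psi$ and $v_i=\forall x_i\,\neg v_{i-1}$. Then $v_i$ is a function of $x_{i+1},\dots,x_n$, and $v_n=\Phi$.

The latches are arranged in levels $0,\dots,n$. Level 0 has one latch for each clause. Its condition says that the latches $x_1,\dots,x_n$ falsify the clause. The clause latches are the *reporters* of level 0. Each level $i\ge1$ has five latches, and its reporter is $r_i$.

| Latch | Condition |
|---|---|
| $z_i$ | $x_i$ is off |
| $x_i$ | none |
| $r_i$ | $m_i$ is on and $e_i$ is off |
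| $e_i$ | none |
| $m_i$ | all reporters of level $i-1$ are off |

In addition, every latch of level $i\ge0$ other than $m_i$ requires $z_j$ to be off for all $j>i$. A valid list order is
$$x_n,z_n,\dots,x_1,z_1,\ \text{the clause latches},\ e_1,m_1,r_1,\dots,e_n,m_n,r_n.$$
Lower levels have higher priority. Within a level, priority decreases down the table, and it is arbitrary among the clause latches.

Call a level *fresh* if its latch $m_i$, when present, is on and all its other latches are off. Initially every level is fresh.

*Claim.* Suppose that levels $0,\dots,i$ are fresh and $z_j$ is off for all $j>i$. Then the process turns on latches of these levels until, after finitely many steps, none of them is enabled. During this *call*, a reporter of level $i$ is turned on if and only if $v_i$ holds for the current $x_{i+1},\dots,x_n$.

The latches $x_j,z_j$ with $j>i$ do not depend on lower levels, so they stay fixed during the call. For $i=0$, exactly the latches of the falsified clauses are turned on. For $i\ge1$, induction gives the following sequence of events.

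1. A call at level $i-1$ runs with $x_i$ off.
2. The latch $z_i$ is turned on. This turns off and disables all lower latches except the $m_j$.
3. Those lower $m_j$ that are off are turned on. The lower levels are now fresh.
4. The latch $x_i$ is turned on, which turns off and disables $z_i$.
5. A call at level $i-1$ runs with $x_i$ on.

Throughout these events $e_i$ is enabled and has priority over $m_i$. Hence $m_i$, once turned off, stays off. It survives exactly when neither call turns on a reporter, that is, when $v_i$ holds. In that case, and only then, $r_i$ is turned on next.

After that, $e_i$ is turned on, which turns off $r_i$ and disables it for the rest of the call. Finally $m_i$ is turned on if it is enabled. This proves the claim.

Take $r=r_n$. If $\Phi$ is true, the configuration just after $r_n$ is turned on is known in advance:

- All $x_i$ are on and all $z_i$ are off.
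- For $i<n$, the latch $e_i$ is on and $r_i$ is off. For $i=n$ the reverse holds.
- Each clause latch and each $m_i$ is on exactly when its condition holds.

This configuration is the target. ∎

### 3.2 Proof of Lemma 3

Represent each latch $X$ by a *front* state $X^f$ and a *back* state $X^b$. Each has two actions, *exit* and *pass*. At the front their forms are $0$ and $V(X^b)$. At the back their forms are $-1$ and
$$y_X=1-7\Big(\sum_{Y\text{ required on}}\big(1-V(Y^f)\big)+\sum_{Y\text{ required off}}V(Y^f)\Big).$$
In the basis of a configuration, both states pass if $X$ is on, and both exit if $X$ is off. Every policy is acyclic and has integer values.

**The program.** If $X$ is $j$th in the priority order, let $w_X=2-j/N\in[1,2)$. Let $0<\varepsilon\le1$ be small, and put $b_{X^b}=\varepsilon w_X$. Choose the numbers $b_{X^f}$ in reverse list order, each so large that the flux of $X^f$ is at least 1 for every policy and every $\varepsilon\le 1$. A back state is read only by its own front, with coefficient 1, so its flux is positive too.

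By Lemma 1, every policy is a nondegenerate vertex, and every edge from it leads to another policy. The feasible region is therefore a combinatorial cube.

We make two changes that preserve this cube and the objective values of its vertices.

- Add a variable $t$ of cost zero, defined by the equation
$$t=1+\varepsilon^{-2}\sum_X \xi_{\text{exit at }X^b}/w_X.$$
It is always basic and does not affect reduced costs.
- Then multiply both columns of $X^b$, including their costs, by $\varepsilon w_X$. This multiplies their reduced costs by $\varepsilon w_X$ and divides their variables by the same factor.

Index the front actions first, then the back exits, and then the back passes in priority order.

**Comparing pivots.** Call a policy *regular* if no latch has a passing front and an exiting back. In a regular policy, an exiting back state has flux exactly $\varepsilon w_X$.

Consider an improving action of gain $\gamma\ge1$ at a regular policy. The constants hidden below are bounded by $2^{\mathrm{poly}(N)}$ and do not depend on $\varepsilon$. Per unit of flux moved to the new action, the objective rises by $\gamma=O(1)$, and every variable other than $t$ changes by $O(1/\varepsilon)$.

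An improving front action preserves regularity, because passing to an exiting back has gain $-1$. It therefore leaves $t$ unchanged. An action at $X^b$ changes $t$ by $\pm\varepsilon^{-2}/w_X$ per unit. This gives the following scores.

| Action | Reduced cost | Slope | Objective increase |
|---|---|---|---|
| at $X^f$ | $\gamma$ | $\Omega(\varepsilon)$ | $\gamma\,\xi_{X^f}\ge1$ |
| at $X^b$, front exits | $\varepsilon w_X\gamma$ | $(1\pm O(\varepsilon))\varepsilon^2w_X\gamma$ | $\varepsilon w_X\gamma$ |
| exit at $X^b$, front passes | $\varepsilon w_X\gamma$ | $O(\varepsilon^2)$ | $\gamma(\xi_{X^f}+\varepsilon w_X)$ |

In the last row, the exit at $X^f$ has gain $\gamma+1$. Its objective increase $(\gamma+1)\xi_{X^f}$ is larger than the one shown once $\varepsilon$ is small. Hence for a suitable $\varepsilon=2^{-\mathrm{poly}(N)}$, every regular policy has two properties.

- **(a)** If some front action is improving, every improving back action is dominated.
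- **(b)** Among latches with exiting fronts, a back exit of gain at least 5 dominates every back pass of gain 2. Of two back passes of gain 2, the one of higher priority dominates.

**Simulating a step.** In the basis of a stable configuration, front values are 1 for latches that are on and 0 for the others. The improving actions are exactly the back passes of enabled latches, each with gain 2. By (b), a greedy rule chooses the enabled latch $X$ of highest priority. The pass at $X^f$ is then the only improving front action, and it enters by (a).

Now suppose that some of the doomed fronts have switched to exit and nothing else has changed. Induction along the list gives the following:

- A latch that is on and not doomed has $y=1$.
- A doomed latch has $y\le-6$, and its front has value at most 0.

Indeed, for a doomed latch every summand in $y$ is nonnegative, and at least one is 1 or more. So the improving front actions are exactly the remaining exits of doomed latches. By (a), all of them enter before any back action does.

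At this point the front values describe the next configuration. The improving actions are the back exits of doomed latches, with gain at least 5, and the back passes of enabled latches, with gain 2. By (b), all the exits enter first. We arrive at the basis of the next configuration.

Every intermediate policy was regular, and the only passes that entered belong to $X$. All numbers in the program have polynomially many bits. ∎

The same estimates hold when slopes are measured in any $\ell_p$ norm. Also, a call at level $i$ contains two calls at level $i-1$. Taking $\psi$ to have no clauses gives the following.

**Corollary 1.** *There are linear programs on combinatorial $d$-cubes on which every greedy rule takes $2^{\Omega(d)}$ pivots.*

## 4 Hardness for History-Based Rules

In Section 3, some variables remain improving for exponentially long without entering. History-based rules favor exactly such variables. We now build a machine in which every variable that must wait is used again at regular intervals.

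**Theorem 2.** *The path problem is PSPACE-hard for Zadeh's rule, Cunningham's rule and the least-recently-entered rule. This holds even when the target is an optimal basis.*

We reduce from the following problem. An *orbit instance* is a Boolean circuit for a function $f$ on $\{0,\dots,2^k-1\}$, together with a number $x_0\ge1$. It is promised that $f(2^k-1)=2^k-1$ and that the iterates $x_{t+1}=f(x_t)$ satisfy
$$x_0<x_1<\dots<x_T=2^k-1 .$$

**Lemma 4.** *Deciding whether $T$ is even is PSPACE-hard.*

The proof is in the appendix.

### 4.1 The Machine

**Gates.** We express the circuit using $g$ gates. Gate $i$ computes $\max(0,\varphi_i)$, where $\varphi_i$ is an integer affine function of the input number $x$ and the earlier gates. Bit $j$ of $f(x)$ will be an affine function $f_j$ of the gates.

To do this, extract the bits of $x$ from the top down. If $x'$ is $x$ with the bits above position $j$ subtracted, then bit $j$ equals
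$$\max(0,x'-2^j+1)-\max(0,x'-2^j).$$
The NAND of bits $a,b$ is $1-\max(0,a+b-1)$. So $g$ is linear in $k$ plus the circuit size. Put $q=g+4$.

**Chains.** A *chain* of length $\lambda$ has states $s_1,\dots,s_\lambda$ and two affine inputs, its *level* $u$ and its *tail* $y$. State $s_i$ has an *exit* with form $u-(i-1)\eta$. It also has a *pass* with form $V(s_{i+1})$, or $y$ if $i=\lambda$. Here $\eta=1/(4\lambda_{\max})$, where $\lambda_{\max}$ is the greatest chain length in the machine.

The *output* of the chain is $V(s_1)$. The chain is *full* if all its states exit, and *closed* if all pass. The exit forms decrease strictly along the chain and lie in $(u-1/4,u]$. This has three consequences.

- **(C1)** Only the last exiting state can have an improving pass. In particular, a full chain keeps output $u$ until it closes.
- **(C2)** If $y<u-1/4$, every unused exit is improving and no pass is.
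- **(C3)** If $y>u$, the pass of the last exiting state is improving, and no later exit is. A closed chain stays closed.

For Theorem 2 all chains have length 1. We allow general lengths because Section 5 needs them.

**Registers.** There are two identical registers, $A$ and $B$. Write $X$ for either one and $\bar X$ for the other. Each register has a chain called its *root*, whose output is $R_X$. The parts of $X$ are as follows.

1. *Timers* $D_1,\dots,D_q$. Timer $D_i$ is a chain with level 0, tail $3d_{i-1}-2$ and output $d_i$, where $d_0=2(R_{\bar X}-R_X)$. With $d_{q+1}=0$, define the *windows*
$$\omega_{a,b}=d_{b+1}+\Lambda(1-d_a)\qquad(1\le a\le b\le q).$$

2. *Gates.* Gate $i$ is a state with actions *off*, of form 0, and *on*, of form $\varphi_i-M_i\,\omega_{i,q}$. The input number is $R_{\bar X}$.

3. *Cells* $C_0,\dots,C_{k-1}$. Cell $C_j$ is a chain with tail $2^j$ and level
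$$2^k(1-2f_j)-M\,\omega_{g+3,g+3}.$$
Its $i$th state has a third action, *flush*, of form
$$\tfrac12+i\eta+2^k(1-d_{g+2})-M'\,\omega_{g+1,g+2}.$$

4. *Heads.* Head $j$ is a state with actions *drop*, of form 0, and *take*, whose form is the output of $C_j$.

5. *The root.* Its level is $R_{\bar X}-1/2$, and its tail is the sum of the values of the heads.

There is one further state, the *flag*, whose two actions have forms $0$ and $R_A-R_B$.

Choose the integers $\Lambda,M_1,\dots,M_g,M,M'$ in this order. Make each large enough that the following hold for all actions at timers and gates, whenever $|R_A|,|R_B|\le2^k$.

- $\Lambda\ge1+|d_i|$ for every $i$.
- If its window is at least 1, an *on* form or a cell level is at most $-1$.
- If its window is at least 1, a flush form is negative and smaller than every exit form of its cell.

Each constant needs only polynomially many more bits than its predecessors, so all have polynomial length.

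### 4.2 The Schedule

A register *stores* $x$ if it uses no flush action and its cells and heads agree with the bits of $x$. For a 1-bit, the cell is closed and the head takes. For a 0-bit, the first state of the cell exits and the head drops. The tail of the root then equals $x$.

An *epoch* that reads $x$ and writes $X$ begins in the following situation:

- Both roots are closed.
- Register $\bar X$ stores $x$, and register $X$ stores a smaller number.
- The timers of $X$ are full and its gates are off.
- The timers of $\bar X$ are closed.

The initial policy begins an epoch that writes $B$. Register $A$ stores $x_0$, register $B$ stores 0, and the cells of all 0-bits are full. All gates are off, and the flag uses the form 0.

An epoch has phases $0,\dots,q$. Phase $i$ ends when its *closer* closes. The closer is the timer $D_{i+1}$ of $X$ if $i<q$, and the root of $X$ if $i=q$. Each phase has a task. In the table, parts belong to $X$ unless stated otherwise.

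| Phase | Task | Listed actions |
|---|---|---|
| $0$ | The root and the timers of $\bar X$ become full. The gates of $\bar X$ turn off. The flag takes its better action. | those exits, those *off* actions, that flag action |
| $1\le i\le g$ | Gate $i$ attains $\max(0,\varphi_i)$. | its *on* action |
| $g+1$ | In each cell the last state flushes and the others pass. All heads take. | flushes, then takes |
| $g+2$ | All cells close. | cell passes |
| $g+3$ | The cells of the 0-bits of $f(x)$ become full. | cell exits |
| $q$ | The heads of those cells drop. | drops |

The cell of a 0-bit is *guarded* from the start of phase $q$ of the epoch that writes the bit, or from the beginning for the initial bits. It remains guarded until phase $g+1$ of the next epoch that writes its register.

A sequence of improving switches is *orderly* if:

- no phase ends before its task is complete;
- the root being written does not close again before phase $q$; and
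- no guarded cell closes.

A policy is *legal* if at least one root is closed and every register with a closed root stores a number. A *round* is a stretch of the sequence in which every action is offered at least once, and enters if it is improving when offered.

**Lemma 5.** *Every orderly sequence from the initial policy has these properties.*

1. *Every policy is legal. Epoch $t$, for $0\le t\le T$, reads $x_t$ and writes $f(x_t)$. It writes $B$ exactly when $t$ is even.*
2. *A task is complete after at most two rounds and stays complete for the rest of its phase. The closer's tail exceeds its level throughout each phase $i<q$, and in phase $q$ once the task is complete.*
3. *Suppose all chains have length 1. Then every improving action is a pass or is listed for the current phase. A listed action enters at most once in its phase. If the task needs it, it is improving until it enters, except that a take may first have to wait for its cell to flush.*
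4. *After epoch $T$, the improving switches lead to a policy with no improving action. In it, all roots and cells are closed, all heads take, all timers are full and all gates are off. The flag uses the form $R_A-R_B$ if and only if $T$ is even.*

**Lemma 6.** *Every legal policy is acyclic. One can compute in polynomial time a vector $b$ for which every legal policy has positive flux.*

Lemma 5 is proved in Section 4.3, and Lemma 6 in the appendix. With Lemma 1, they show that every orderly sequence is a simplex path of (1). Our target is the final policy of Lemma 5 with the flag at $R_A-R_B$. The flag has gain zero there, so both possible final policies are optimal, and a simplex path visits at most one of them.

*Proof (of Theorem 2 assuming Lemmas 4–6).* Give every chain length 1. We partition the actions into *slots*. Begin with the listed actions of phase 0 of an epoch writing $B$. The next slot is the pass of that phase's closer. Continue in this way through phase $q$, and then do the same for $A$. Every action lies in exactly one slot. Index the actions in slot order, with flushes before takes.

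Call an epoch writing $B$, together with the following epoch writing $A$, a *period*. We show by induction on the pivots that each of the three rules finishes the slots in order in every period. Such a run is orderly. In each period, every action enters at most once. Every pass enters exactly once, because each timer, root and cell closes in its own slot.

Suppose we are in period $p\ge1$, and consider the first unfinished slot. By Lemma 5 it contains an improving action $a$, which has not entered in this period. Any improving action $a'$ outside the slot is a pass. There are two cases.

- *The slot of $a'$ is earlier.* Then $a'$ has entered $p$ times, most recently in this period. The action $a$ has entered at most $p-1$ times, all in earlier periods.
- *The slot of $a'$ is later.* Then $a'$ has entered $p-1$ times and has a larger index than $a$. If $p>1$, its last entry came after every entry of $a$. If $p=1$, neither has entered.

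In both cases, Zadeh's rule and the least-recently-entered rule prefer $a$ to $a'$. So they choose from the current slot.

Cunningham's rule scans the actions in index order. By Lemma 5(3), each needed action is improving when the scan reaches it. The scan therefore finishes each slot before moving on.

Thus each rule follows an orderly path, and it visits the target exactly when $T$ is even. Lemma 4 completes the proof. ∎

The function $f(x)=\min(x+1,2^k-1)$ needs only $O(k)$ gates, and from $x_0=1$ it gives $2^k-1$ epochs.

**Corollary 2.** *There are linear programs with $d$ variables on which Zadeh's rule and the least-recently-entered rule, with ties broken by smallest index, take $2^{\Omega(d)}$ pivots.*

Theorem 2 and Corollary 2 also hold if these two rules break ties by largest reduced cost. With chains of length 1, all positive gains lie in $[1/4,G]$ for some $G$ of polynomial bit length. Multiplying column $i$ and its cost by $(8G)^{-i}$ makes the two tie-breaking orders agree.

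### 4.3 Proof of Lemma 5

Consider an epoch that reads $x$ and writes $X$, where $X$ initially stores $x^-<x$. We verify the following description by induction on the switches.

**Roots and windows.** Until the epoch ends, $R_{\bar X}=x$ and $R_X\le x-1/2$. Equality holds after phase 0 by (C1). The root of $\bar X$ therefore stays closed by (C3), and the better action of the flag does not change.

In $\bar X$ we have $d_0\le-1$. Whatever actions its timers use, induction on $i$ shows that all their tails are at most $-2$ and all their outputs are at most 0. Hence every window of $\bar X$ is at least 1.

In $X$, during phase $i$, we have $d_1=\dots=d_i=1$, and the later outputs are 0. Timers $D_1,\dots,D_i$ stay closed. Timer $D_{i+1}$, if present, has tail at least 1. The later timers have tail $-2$ and stay full. Thus the window $\omega_{a,b}$ of $X$ is zero in phases $a,\dots,b$, and at least 1 in all other phases.

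**Idle parts.** A gate whose window is at least 1 strictly prefers *off*. Now take a cell whose two windows are both at least 1. Its level is at most $-1$, and none of its flushes is improving. If it is closed, it stays closed and its head prefers to take. If its first state exits, its head prefers to drop.

Since guarded cells do not close, $\bar X$ stores $x$ throughout the epoch. For the same reason, $X$ stores $x^-$ through phase $g$.

**Phase 0.** The root of $X$ has level $x-1/2$ and tail $x^-\le x-1$. So (C2) applies to it, as it does to the timers of $\bar X$. Every needed action is improving until it enters, and none is undone. One round suffices.

**Phases $1,\dots,g$.** In phase $i$ the earlier gates already have their correct values. The *on* form of gate $i$ is therefore the correct value of $\varphi_i$, and it stays constant for the rest of the epoch. The gate switches exactly when this value is positive. After phase $g$, the forms $f_j$ equal the bits of $f(x)$.

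**Phase $g+1$.** The flush forms exceed $2^k$ and increase along each cell. All inputs of a cell are constant during the phase, so improving switches can only raise its values.

At the start of the phase, the exiting states of a cell form a prefix, by (C1) and (C3). So each state has value at least its exit form, and no exit becomes improving later.

After one round, each state has value at least its flush form, and the last state flushes. Every other state then strictly prefers to pass, and every head strictly prefers to take. A second round completes the task, and no switch can undo it.

**Phase $g+2$.** The flush forms now lie in $(1/2,3/4]$, and the last one in each cell is the largest. The tail is at least 1. So the only improving action in a cell is the pass of its last state, which closes the cell. Outputs remain positive, and the heads do not move.

**Phase $g+3$.** The flushes are no longer improving. The cell of a 1-bit has level $-2^k$ and stays closed. The cell of a 0-bit has level $2^k$, and by (C2) it becomes full within one round. Outputs again remain positive.

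**Phase $q$.** The cells are idle, and the heads of the 0-bits drop within one round. Now $X$ stores $f(x)$. Its root has tail $f(x)\ge x$, which exceeds its level $x-1/2$.

In phases $g+1,\dots,q$ the tail of this root varies. By orderliness and (C1), its output is unaffected until it closes. If it has length 1, its only unused action during these phases is its pass. We have now accounted for every state, which proves parts 2 and 3.

The root of $X$ is closed only at the beginning of the epoch, while $X$ stores $x^-$, and at the end, when $X$ stores $f(x)$. So all policies are legal. If $f(x)>x$, the final switch creates the starting situation of the next epoch. This proves part 1.

After epoch $T$, both registers store $2^k-1$ and $R_A=R_B$. Both have $d_0=0$, so all timer tails are at most $-2$ and all windows are at least 1. The only improving actions are the remaining timer exits and *off* actions, and each enters once. The flag has gain zero and keeps the action it took in epoch $T$. That action is $R_A-R_B$ exactly when the epoch wrote $B$. This proves part 4. ∎

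## 5 Going from Deterministic Rules to Random-Edge

**Theorem 3.** *For every language in PSPACE, one can map an input of length $n$ in polynomial time to a linear program, a starting basis and a target basis with the following property. Random-Edge visits the target with probability at least $1-2^{-n}$ if the input is in the language, and with probability at most $2^{-n}$ otherwise.*

We cannot control the order in which Random-Edge chooses its pivots. As in [LP15], we instead give it so many chances to finish each task that the result becomes predictable. Longer chains provide these chances.

Give every action an independent Poisson clock of rate 1. When a clock rings, its action enters if it is improving. The next entering action is then uniform among the improving ones, so this process is Random-Edge. We stop the process if it makes a switch that is not orderly.

**Lemma 7.** *Consider a chain of length $\lambda$ from a stopping time onward, for as long as it uses no flush.*

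1. *If it is initially full, the probability that it closes within time $\lambda/2$ is at most $e^{-\lambda/6}$.*
2. *The probability that the process runs for time $2\lambda$, with the tail above the level, and the chain does not close is at most $e^{-\lambda/4}$.*

*Proof.* By (C1), at most one pass in the chain is improving at any time. The number of passes that enter in time $\lambda/2$ is thus dominated by a Poisson variable of mean $\lambda/2$. Closing a full chain takes at least $\lambda$ of them.

Under (C3), the position of the last exiting state never increases. It strictly decreases whenever the pass of that state rings. So $\lambda$ successive waits of rate 1 close the chain.

Both claims now follow from the Chernoff bounds for Poisson variables. ∎

*Proof (of Theorem 3).* Take the orbit instance from Lemma 4, padded so that $k\ge n$ and $k$ is sufficiently large. Let $\tau=10(k+q)$. Give the timers length $4\tau$, the roots length $20q\tau$, and the cells length $300q\tau$. The number of actions is $m=O(kq\tau)$.

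We exclude the following bad events.

- Some action fails to ring in one of the two consecutive intervals of length $\tau$ that follow the start of a phase.
- A timer closes within time $2\tau$ of becoming the closer, or fails to close within time $8\tau$.
- A root closes within time $10q\tau$ of becoming full in phase 0, or fails to close within time $40q\tau$ after the task of phase $q$ is complete.
- A cell, while still guarded, closes within time $150q\tau$ of becoming guarded.

An event of the first kind has probability at most $2me^{-\tau}$. By Lemma 7, each of the others has probability at most $2e^{-2\tau/3}$. There are at most $2^k$ epochs, with $O(k+q)$ events in each. The total probability is therefore at most
$$2^k\cdot\mathrm{poly}(k+q)\cdot e^{-6(k+q)}\le2^{-k}.$$

Suppose that no bad event occurs. We check that no switch can be the first to violate orderliness.

By Lemma 5, each task is complete within time $2\tau$, so no timer closes too early. Each phase before phase $q$ lasts at most $8\tau$. The last task is therefore complete by time $8q\tau+2\tau\le10q\tau$ of the epoch, so the root does not close too early either.

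It follows that an epoch lasts at most $50q\tau$. A cell stays guarded during parts of at most three consecutive epochs, so no guarded cell closes.

Hence the run is orderly. By Lemmas 1, 5 and 6 it is a run of Random-Edge on (1), and it visits the target exactly when $T$ is even. ∎

## 6 Conclusion

We proved the conjecture of Adler, Papadimitriou and Rubinstein for six further deterministic rules and for all mixtures of the greedy ones, together with its analogue for Random-Edge. Unless P = PSPACE, none of these rules can be predicted in polynomial time.

The conjecture does not fix a list of rules, and some remain untreated here, including the least-recently-basic rule and Random-Facet. Our result for Zadeh's rule covers ties broken by index or by reduced cost. It would be interesting to know whether one family of programs is hard for Zadeh's rule under every way of breaking ties.

## A Omitted Proofs

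### A.1 Proof of Lemma 1

In a topological order of the states, the columns of an acyclic policy form a triangular matrix with unit diagonal. They are therefore a basis. Its primal equations are the flux equations, and its dual equations are the value equations. The reduced cost of an action $a$ at $s$ is
$$c_a-\Big(V(s)-\sum_t p_{a,t}V(t)\Big)=a(V)-V(s).$$

Suppose that $\sigma'$ replaces $\sigma(s)$ by $a$. The solutions of the equality constraints supported on $\sigma\cup\{a\}$ form a line through both basic solutions. At the basic solution of $\sigma'$, the variable $\sigma(s)$ is zero and all the others in this set are positive. So the edge ends there, and $\sigma(s)$ is the unique leaving variable. ∎

### A.2 Proof of Lemma 4

Take a deterministic polynomial-space machine whose configurations on the given input have $s\ge1$ bits. Let halting configurations be their own successors. The machine halts within $2^s-1$ steps.

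Put $k=2s+2$, and write each number as $2^s t+c$ with $0\le c<2^s$. Start with $t=1$ and with $c$ equal to the initial configuration. Define $f$ as follows.

- If $t<2^s$, it increments $t$ and replaces $c$ by its successor.
- If $t=2^s$, it returns $2^k-1$ when $c$ accepts, and $2^k-2$ otherwise.
- If $t>2^s$, it returns $2^k-1$.

This function has a circuit of polynomial size and satisfies the promise. We get $T=2^s$ on acceptance and $T=2^s+1$ on rejection. ∎

### A.3 Proof of Lemma 6

We identify $R_A$ and $R_B$ with the first states of the roots. Call the timer states, the gates and the flag *control states*. They have a fixed order in which each reads only $R_A$, $R_B$ and earlier control states.

Fix a legal policy, and let $Z$ be the set of states reachable from $R_A$ or $R_B$ through chosen actions. From a closed root we reach only its own states, its heads and closed cells. From a root that is not closed, we follow passes to an exit. That exit reads only the other root, which is closed. Hence $Z$ is acyclic and contains no control state, and all reads within it have coefficient 1.

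Let $W$ be the set of remaining root, head and cell states. A state of $W$ is read only by other states of $W$, with coefficient 1. These reads run forward along chains, from roots to heads, and from heads to cells. So the policy is acyclic, with $Z$ first, then the control states, and then $W$.

Set $b_s=1$ at every state other than the control states, $R_A$ and $R_B$. There is at most one path between any two states of $W$. Thus every flux in $W$ lies between 1 and the total number of states.

A control state is read only by states of $W$ and by later control states. Choose $b_s$ for the control states in reverse order. Make each one exceed an upper bound on the total absolute contribution from its readers, obtained by summing over all their actions. These bounds do not depend on the policy, and every control flux is then positive.

Finally, choose $b_{R_A}$ and $b_{R_B}$ larger than the total absolute contribution from the control states. Every other contribution to a state of $Z$ is the flux of a reader, taken with coefficient 1. By induction in reverse topological order, all fluxes in $Z$ are positive.

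Each choice adds only polynomially many bits to the previous bounds, so $b$ can be computed in polynomial time. ∎
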